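\documentclass[a4paper]{article}
\usepackage[top=25truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage{titlesec}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sign}{sign}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathrm{HH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}{\large\scshape}{\thesection.}{3pt}{}

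\title{\bfseries Chords in a Polygon and the Divergence Formula\\ for the Turaev Cobracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Taniguchi showed that the Turaev cobracket of a closed oriented surface is the composite of Vaintrob's map with the divergence of a flat homological connection. We give a short, self-contained proof. Once the surface is cut open into a polygon, a loop becomes a family of chords, and both sides of the formula count the linked pairs among them. The argument does not use the corresponding theorem of Alekseev, Kawazumi, Kuno and Naef for surfaces with boundary, and it works over any commutative ring.
\end{abstract}

\section{Introduction}

The Turaev cobracket \cite{Tur91} splits a loop on an oriented surface at each of its self-intersections. A loop also defines a derivation of the group algebra of the fundamental group, by being inserted into the based loops it meets. This is the Kawazumi--Kuno action $\sigma$ \cite{KK} for a surface with boundary. For a closed surface the derivation is defined up to inner ones, which gives Vaintrob's map $v$ \cite{Vai}.

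Alekseev, Kawazumi, Kuno and Naef \cite{AKKN} found that, on a surface with boundary, the framed cobracket is the composite of $\sigma$ with a non-commutative divergence. Taniguchi \cite{Tan} expressed this divergence through a connection and extended it to modules with a finite projective resolution, placing a connection on each term. In this way he obtained the formula for closed surfaces, which he later applied to the formality problem \cite{TanF}.

The proof in \cite{Tan} reduces the closed case, by explicit computations with words, to Theorem 5.16 of \cite{AKKN}, where the topological content lies. The approach to that theorem in \cite{AKKN}, and again in \cite{TanM}, is to lift the divergence to double derivations, compose it with the intersection double bracket, and identify the result with a framed self-intersection operation on based loops. This yields finer statements, which we do not reprove. None of them is needed for closed surfaces.

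We compare the two sides directly. Cut the surface into a polygon, so that a loop falls into chords. The derivation has one term for each point where the loop crosses a side. The divergence of that term records which chords, when pushed into the boundary of the polygon, run over the point. Grouping these contributions by the two ends of a chord gives the intersection numbers of the chords, and hence the cobracket. No framing, double bracket or based self-intersection operation appears.

Reading intersections from linked endpoints is an old idea; see Cohen and Lustig \cite{CL} and, for the cobracket, Chas \cite{Chas}. Close in spirit are Turaev's computation of the cobracket from the crossings of a loop with a graph \cite{Tur19}, and the Fock--Rosly type formula of Alekseev, Naef, Pulmann and \v{S}evera \cite{ANPS}. The contribution here is the observation that the divergence is itself such a count, term by term. On the algebraic side, the definitions, the resolution (which goes back to Lyndon \cite{Lyn}) and the choice of lifts follow \cite{Tan}; we replace the computations with words by short formal arguments.

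Let $\Sigma$ be a closed connected oriented surface with fundamental group $\pi$. We prove the following.

\begin{theorem*}[Taniguchi]
There is a flat homological connection on $\Omega^1\K\pi$ whose divergence induces a $\K$-linear map $\Div\colon\HH^1(\K\pi)\to|\K\pi/\K1|^{\otimes2}$, and the composite
\[
 |\K\pi|\xrightarrow{\ v\ }\HH^1(\K\pi)\xrightarrow{\ \Div\ }|\K\pi/\K1|^{\otimes2}
\]
is the Turaev cobracket.
\end{theorem*}

\noindent The precise form is given in Theorem \ref{thm:main} and Corollary \ref{cor:main}, which are Theorem 8.2 and Corollary 8.3 of \cite{Tan}. About $\delta$, $\sigma$ and $v$ we assume only that they are well defined.\\

\noindent\textbf{Organisation of the paper.} Section \ref{sec:chords} contains the count of chords. Section \ref{sec:conn} constructs the connection and its divergence, and Section \ref{sec:closed} proves the theorem.\\

\noindent\textbf{Conventions.} $\K$ is a commutative unital ring and $\otimes=\otimes_\K$. For an algebra $A$ we put $|A|=A/[A,A]$, and write $|x\otimes y|=|x|\otimes|y|$. For a group $G$, the module $|\K G|$ is free on the conjugacy classes, and $|\K G/\K1|$ is its quotient by the trivial class. The symbol $\equiv$ means equality in $|\K G/\K1|^{\otimes2}$. Paths are composed from left to right. The theorem is trivial for the sphere, so $\Sigma$ has genus $g\geq1$.

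\section{The Turaev Cobracket and Chords in a Polygon}\label{sec:chords}

Let $Q$ be a polygon with $4g+1$ sides, of which $4g$ consecutive ones spell the word
\[
 \zeta=a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}.
\]
Gluing these sides in pairs gives a surface $S$ with one boundary component, and capping $S$ gives $\Sigma$. We orient $S$ and $Q$ by the orientation of $\Sigma$. The vertices become a base point $*\in\partial S$, and the glued sides become a wedge of circles $X$, which is a deformation retract of $S$. Thus $F=\pi_1(S,*)$ is free on $\C=\{a_i,b_i\}_{1\leq i\leq g}$, the boundary loop is $\zeta$, and $\pi=F/\langle\!\langle\zeta\rangle\!\rangle$. (Every free basis with $\zeta$ as its product of commutators arises in this way, by the Dehn--Nielsen theorem \cite{ZVC}.) A hat denotes any map induced by $F\to\pi$.

For a generic loop $\alpha$ in $S$ or $\Sigma$, the \textit{Turaev cobracket} \cite{Tur91} is
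\[
 \delta(\alpha)=\sum_{\substack{\theta\neq\theta'\\ \alpha(\theta)=\alpha(\theta')}}\sign(\dot\alpha(\theta),\dot\alpha(\theta'))\,|\alpha_{\theta\theta'}|\otimes|\alpha_{\theta'\theta}|,
\]
taken in $|\K F/\K1|^{\otimes2}$ or $|\K\pi/\K1|^{\otimes2}$. Here $\alpha_{\theta\theta'}$ is the part of $\alpha$ from time $\theta$ to time $\theta'$, and the sign is $+1$ for a positive frame. For a based loop $x$ in general position with $\alpha$, put
\begin{equation}\label{eq:sigma}
 \sigma(\alpha)(x)=\sum_{p\in\alpha\cap x}\sign(\dot\alpha,\dot x)_p\;x_{*p}\,\alpha_p\,x_{p*},
\end{equation}
where $\alpha_p$ is $\alpha$ based at $p$, and $x=x_{*p}x_{p*}$. On $S$ this defines a map $\sigma\colon|\K F|\to\Der_\K(\K F)$ \cite{KK}. Since $\alpha$ can be kept away from $\partial S$, we have $\sigma(\alpha)(\zeta)=0$. On $\Sigma$ the same formula defines a map $v\colon|\K\pi|\to\HH^1(\K\pi)$ \cite{Vai}, where $\HH^1$ is the module of derivations modulo inner ones.

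Make $\K F\otimes\K F$ a bimodule by $a(x\otimes y)b=ax\otimes yb$. For $c\in\C$, let $\partial_c\colon\K F\to\K F\otimes\K F$ be the derivation sending $c$ to $1\otimes1$ and the other generators to $0$; it is the two-sided version of the Fox derivative \cite{Fox}. The divergence of \cite{AKKN} is
\[
 \Div^\C(f)=\sum_{c\in\C}|\partial_cf(c)-1\otimes c^{-1}f(c)|\;\equiv\;\sum_{c\in\C}|\partial_cf(c)|\qquad\text{for }f\in\Der_\K(\K F).
\]

\begin{proposition}\label{prop:chords}
We have $\Div^\C(\sigma(\alpha))\equiv\delta(\alpha)$ for every loop $\alpha$ in $S$.
\end{proposition}

The proof uses the fact that $\partial_c$ can be read off at any point of $c$. Subdivide $X$ at finitely many points, and let $p\neq*$ be one of them, cutting a generator $c$ into $c_1c_2$. A \textit{visit} to $p$ of an edge loop $w$ based at $*$ is a splitting $w=w'w''$ at $p$. Its sign is $+1$ if $w$ passes through $p$ in the direction of $c$, it is $-1$ if $w$ passes in the opposite direction, and it is $0$ if $w$ turns back.

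\begin{lemma}\label{lem:visits}
We have $\partial_cw=\sum\sign\cdot\; w'c_1^{-1}\otimes c_2^{-1}w''$, the sum being over the visits of $w$ to $p$.
\end{lemma}

\noindent Proof. Let $e$ be the last edge of $c_1$. The sign of a visit is the signed number of occurrences of $e^{\pm1}$ adjacent to it. Hence the sum may be taken over the occurrences of $e^{\pm1}$ in $w$, with sign $\pm1$ and with $w$ split at the end of that occurrence lying at $p$. This sum does not change when an edge is cancelled against its inverse, so we may assume that $w$ is a word in the generators. The formula is then the Leibniz rule, with $\partial_cc=1\otimes1$ and $\partial_cc^{-1}=-c^{-1}\otimes c^{-1}$.\qed\\

\noindent\textbf{Proof of Proposition \ref{prop:chords}.} Take $\alpha$ generic in the interior of $S$, transverse to $X$, and with no double point on $X$. If $\alpha$ misses $X$, it is contractible and both sides vanish. Otherwise $X$ cuts it into consecutive arcs $\alpha_1,\dotsc,\alpha_n$ in $Q$, the \textit{chords}, indexed modulo $n$. Let $I\subset\partial Q$ be the union of the glued sides. It is an interval, which we order by the boundary orientation. The chord $\alpha_k$ runs from $s_k\in I$ to $t_k\in I$. These $2n$ endpoints are distinct, and $t_j$ and $s_{j+1}$ are the two preimages of a point $p_j\in\alpha\cap X$.

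For $q,q'\in Q$, let $[q,q']$ be the image in $S$ of a path in $Q$ from $q$ to $q'$. It is unique up to homotopy. Let $\beta_k$ be the representative of $[s_k,t_k]$ that runs straight along $I$; it is homotopic to $\alpha_k$ and lies in $X$. The signed number of times it runs over $q\in I$, not counting its ends, is
\[
 \chi_k(q)=\begin{cases}+1&\text{if }s_k<q<t_k,\\-1&\text{if }t_k<q<s_k,\\0&\text{otherwise.}\end{cases}
\]
For $j\neq k$, the free loop
\begin{equation}\label{eq:gamma}
 \gamma_{jk}=\big|\,[q,t_j]\,\beta_{j+1}\cdots\beta_{k-1}\,[s_k,q]\,\big|
\end{equation}
follows $\alpha$ from the $j$-th chord to the $k$-th and closes up in $Q$. It does not depend on $q\in Q$. We show that both sides of the proposition are equal to
\begin{equation}\label{eq:count}
 \sum_{j\neq k}\big(\chi_k(t_j)-\chi_k(s_j)\big)\,\gamma_{jk}\otimes\gamma_{kj}.
\end{equation}

\textit{The cobracket.} A double point of a single chord cuts off a contractible loop and contributes nothing. A crossing $q$ of two chords $\alpha_j$ and $\alpha_k$ splits $\alpha$ into $\gamma_{jk}$ and $\gamma_{kj}$, by (\ref{eq:gamma}). Therefore
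\[
 \delta(\alpha)\equiv\sum_{j\neq k}(\alpha_j\cdot\alpha_k)\,\gamma_{jk}\otimes\gamma_{kj},
\]
where $\alpha_j\cdot\alpha_k$ is the algebraic intersection number in $Q$. This number depends only on the endpoints, so we compute it for straight chords of a round disc, with $I$ running anticlockwise. Away from $s_k$ and $t_k$, the function $\chi_k$ differs by a constant from the indicator function of the part of $I$ to the right of $\alpha_k$. A crossing is positive when $\alpha_j$ passes from the left of $\alpha_k$ to its right. Hence $\alpha_j\cdot\alpha_k=\chi_k(t_j)-\chi_k(s_j)$, and we obtain (\ref{eq:count}).

\textit{The divergence.} Fix $j$. Let $p_j$ cut the generator $c$ into $c_1c_2$, and put $\varepsilon=\sign(\dot\alpha,\dot c)_{p_j}$. By (\ref{eq:sigma}), the point $p_j$ contributes $\varepsilon w$ to $\sigma(\alpha)(c)$, where
\[
 w=c_1\,u\,c_2,\qquad u=\beta_{j+1}\beta_{j+2}\cdots\beta_{j+n}.
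\]
It thus contributes $\varepsilon|\partial_cw|$ to the divergence. Apply Lemma \ref{lem:visits} at $p_j$. The paths $c_1$ and $c_2$ cancel under $|\cdot|$, so a visit splitting $u$ into $u'u''$ gives the term $|u'|\otimes|u''|$. For the visits at the two ends of $u$, this term is $\equiv0$. Every other visit occurs when some $\beta_k$ runs over $t_j$ or over $s_{j+1}$.

The loop $\alpha$ points out of $Q$ at $t_j$ and into $Q$ at $s_{j+1}$, and an outward vector followed by the direction of $I$ is a positive frame. So the direction of $I$ is $\varepsilon$ times that of $c$ at $t_j$, and $-\varepsilon$ times that of $c$ at $s_{j+1}$. Using (\ref{eq:gamma}) with $q=t_j$ and $q=s_{j+1}$ respectively, we find the following.
\begin{itemize}
 \item A visit of $\beta_k$ at $t_j$ has $k\neq j$, sign $\varepsilon\chi_k(t_j)$ and term $\gamma_{jk}\otimes\gamma_{kj}$.
 \item A visit of $\beta_k$ at $s_{j+1}$ has $k\neq j+1$, sign $-\varepsilon\chi_k(s_{j+1})$ and term $\gamma_{j+1,k}\otimes\gamma_{k,j+1}$.
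\end{itemize}
Consequently,
\[
 \varepsilon|\partial_cw|\equiv\sum_{k\neq j}\chi_k(t_j)\,\gamma_{jk}\otimes\gamma_{kj}-\sum_{k\neq j+1}\chi_k(s_{j+1})\,\gamma_{j+1,k}\otimes\gamma_{k,j+1}.
\]
Summing over $j$, and shifting $j$ in the second sum, gives (\ref{eq:count}).\qed

\section{A Flat Homological Connection and its Divergence}\label{sec:conn}

We first recall the definitions of \cite{Tan}. Put $A=\K\pi$ and $B=A\otimes A^\mathrm{op}$. We identify $A$-bimodules with left $B$-modules, and $|B|$ with $|A|^{\otimes2}$. The bimodule of $1$-forms $\Omega^1A$ is the kernel of the multiplication $A\otimes A\to A$, and $da=1\otimes a-a\otimes1$. The trace $\Tr\in|B|$ of an endomorphism of a finitely generated free $B$-module is the class of the sum of its diagonal entries. It satisfies $\Tr(\varphi\psi)=\Tr(\psi\varphi)$, also for maps between two such modules.

For $f\in\Der_\K(A)$, let $\tilde f=f\otimes\id+\id\otimes f\in\Der_\K(B)$. An \textit{$f$-derivation} of a $B$-module is a $\K$-linear endomorphism $\lambda$ with $\lambda(bm)=\tilde f(b)m+b\lambda(m)$. On a free module it can be prescribed arbitrarily on a basis, and is determined by these values. The Lie derivative $L_f$ is the $f$-derivation of $\Omega^1A$ with $L_f(da)=df(a)$. The contraction $i_{\tilde f}\colon\Omega^1B\to B$ is the $B$-bimodule map with $i_{\tilde f}(db)=\tilde f(b)$.

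\begin{definition}\label{def:div}
A \textit{homological connection} $\nabla$ on $\Omega^1A$ is a projective resolution $P_\bullet\to\Omega^1A$ together with $\K$-linear maps $\nabla_n\colon P_n\to\Omega^1B\otimes_BP_n$ satisfying $\nabla_n(bm)=db\otimes m+b\nabla_n(m)$. It is \textit{flat} if every curvature $\nabla_n^2\colon P_n\to\Omega^2B\otimes_BP_n$ vanishes. When $P_\bullet$ has finite length and finitely generated terms, the \textit{divergence} is
\[
 \Div^\nabla(f)=\sum_n(-1)^n\Tr\big(\lambda_n-(i_{\tilde f}\otimes\id)\circ\nabla_n\big)\in|A|^{\otimes2}.
\]
Here $(\lambda_n)$ is a \textit{lift} of $L_f$, that is, a chain map over $L_f$ consisting of $f$-derivations.
\end{definition}

Let $P_0$ be the free $A$-bimodule with basis $(e_c)_{c\in\C}$, and $P_1$ the free $A$-bimodule on one element $e_\zeta$. Let $D\colon\K F\to P_0$ be the derivation with $Dc=e_c$, where $F$ acts through $\pi$. The coefficient of $e_c$ in $Dx$ is then $\widehat{\partial_cx}$. Define bimodule maps by $d_0(e_c)=d\hat c$ and $d_1(e_\zeta)=D\zeta$. We have $d_0Dx=d\hat x$ for all $x\in\K F$, since both sides are derivations that agree on $\C$.

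\begin{lemma}\label{lem:res}
The sequence $0\to P_1\xrightarrow{d_1}P_0\xrightarrow{d_0}\Omega^1A\to0$ is exact.
\end{lemma}

\noindent Proof. We must show that $0\to P_1\to P_0\to A\otimes A\to A\to0$ is exact. Grade this sequence by $\pi$: for $x,y\in\pi$, the elements $xe_\zeta y$, $x\otimes y$ and $xy$ have degree $xy$, and $xe_cy$ has degree $x\hat cy$. The maps preserve degrees, and in a fixed degree the factor $y$ is redundant. Regard $\Sigma$ as $X$ with a $2$-cell attached along $\zeta$. Send $xe_\zeta y$, $xe_cy$ and $x\otimes y$ to the $x$-translates of the $2$-cell, the edge $c$ and the base vertex in the universal cover. Up to the signs of the differentials, this identifies each graded piece with the augmented cellular chain complex of the universal cover. That complex is exact because the cover is a plane.\qed\\

Define a homological connection $\nabla'$ on this resolution by $\nabla'(e_c)=0$ and $\nabla'(e_\zeta)=0$. It is flat, since the curvature is $B$-linear and vanishes on the bases. For an $f$-derivation $\lambda$ of $P_n$, write
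\[
 \tr\lambda=\sum_e|\text{coefficient of $e$ in $\lambda(e)$}|,
\]
where $e$ runs over the basis. As $\nabla'$ kills the bases, Definition \ref{def:div} becomes
\begin{equation}\label{eq:div}
 \Div^{\nabla'}(f)=\tr\lambda_0-\tr\lambda_1.
\end{equation}

\begin{lemma}\label{lem:welldef}
Lifts of $L_f$ exist, and (\ref{eq:div}) is independent of the lift and $\K$-linear in $f$.
\end{lemma}

\noindent Proof. Choose $\lambda_0(e_c)$ to be any preimage of $df(\hat c)$. Then $d_0\lambda_0=L_fd_0$, so $\lambda_0$ restricts to an $f$-derivation $\lambda_1$ of $\Ker d_0\cong P_1$. Any other lift has the form $(\lambda_0+d_1h,\ \lambda_1+hd_1)$ for a bimodule map $h\colon P_0\to P_1$, and $\Tr(d_1h)=\Tr(hd_1)$. Linearity follows because a linear combination of lifts is a lift of the linear combination.\qed

\section{The Closed Surface Case}\label{sec:closed}

Let $R\subset\K F$ be the subalgebra generated by $\zeta$, so that $\Der_R(\K F)$ consists of the derivations $f$ with $f(\zeta)=0$. Such an $f$ preserves the ideal generated by $\zeta-1$, and therefore induces $\hat f\in\Der_\K(\K\pi)$.

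\begin{theorem}\label{thm:main}
The divergence of the flat homological connection $\nabla'$ induces a map $\HH^1(\K\pi)\to|\K\pi/\K1|^{\otimes2}$, and the following diagram commutes:
\[\begin{tikzcd}
 {|\K F|}\arrow[r,"\sigma"]\arrow[d,two heads] & \Der_R(\K F)\arrow[r,"\Div^\C"]\arrow[d,"{f\mapsto[\hat f]}"] & {|\K F|^{\otimes2}}\arrow[d,two heads]\\
 {|\K\pi|}\arrow[r,"v"] & \HH^1(\K\pi)\arrow[r,"\Div^{\nabla'}"] & {|\K\pi/\K1|^{\otimes2}.}
\end{tikzcd}\]
\end{theorem}

\begin{corollary}\label{cor:main}
The Turaev cobracket of $\Sigma$ is $\Div^{\nabla'}\!\circ\,v$.
\end{corollary}

\noindent Proof. Every free loop in $\Sigma$ has a generic representative $\alpha$ in $S$. By Theorem \ref{thm:main} and Proposition \ref{prop:chords}, $\Div^{\nabla'}(v(\alpha))$ is the image of the cobracket of $\alpha$ computed in $S$. This image is its cobracket in $\Sigma$, as the two are sums over the same double points.\qed\\

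The theorem follows from two evaluations of (\ref{eq:div}).

\begin{lemma}\label{lem:inner}
For $x\in A$, we have $\Div^{\nabla'}(\ad_x)=(2g-2)\,|x\otimes1-1\otimes x|$.
\end{lemma}

\noindent Proof. On any bimodule, $m\mapsto[x,m]$ is an $\ad_x$-derivation, and it commutes with bimodule maps. View $d_0$ as a map to $A\otimes A$, and choose a bimodule map $h\colon A\otimes A\to P_0$ with $d_0h(1\otimes1)=dx$. Then $d_0h(da)=[dx,a]$ for $a\in A$. Put
\[
 \lambda_0=[x,\,\cdot\,]+hd_0,\qquad\lambda_1=[x,\,\cdot\,].
\]
We have $d_0\lambda_0(e_c)=[x,d\hat c]+[dx,\hat c]=d[x,\hat c]$, and $\lambda_0d_1=d_1\lambda_1$ because $d_0d_1=0$. So this is a lift of $L_{\ad_x}$. In (\ref{eq:div}), the commutators contribute $(2g-1)|x\otimes1-1\otimes x|$, since $P_0$ and $P_1$ have ranks $2g$ and $1$. The remaining term is $\Tr(hd_0)=\Tr(d_0h)=|1\otimes x-x\otimes1|$.\qed

\begin{lemma}\label{lem:descend}
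For $f\in\Der_R(\K F)$, we have $\Div^{\nabla'}(\hat f)=\sum_{c\in\C}|\widehat{\partial_cf(c)}|$.
\end{lemma}

\noindent Proof. Let $\lambda_0$ and $\lambda_1$ be the $\hat f$-derivations with $\lambda_0(e_c)=Df(c)$ and $\lambda_1(e_\zeta)=0$. Then $d_0\lambda_0(e_c)=d\hat f(\hat c)$. The map $\lambda_0D-Df\colon\K F\to P_0$ is a derivation, because on a product $xy$ the cross terms $Dx\cdot f(y)+f(x)\cdot Dy$ cancel. It vanishes on $\C$, hence everywhere. In particular,
\[
 \lambda_0d_1(e_\zeta)=\lambda_0D\zeta=Df(\zeta)=0=d_1\lambda_1(e_\zeta).
\]
So $(\lambda_0,\lambda_1)$ lifts $L_{\hat f}$, and (\ref{eq:div}) gives the claim.\qed\\

\noindent\textbf{Proof of Theorem \ref{thm:main}.} By Lemma \ref{lem:inner}, $\Div^{\nabla'}(\ad_x)\equiv0$ for all $x\in A$, so the divergence descends to $\HH^1(\K\pi)$. The left square commutes because $\sigma$ and $v$ are both given by (\ref{eq:sigma}). The right square commutes by Lemma \ref{lem:descend}.\qed

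\begin{remark}
The connection chosen in \cite{Tan} kills $e_c\hat c^{-1}$ in place of $e_c$. For that choice, $(i_{\tilde f}\otimes\id)\circ\nabla_0$ sends $e_c$ to $e_c\hat c^{-1}f(\hat c)$, so the divergence changes by $-\sum_c|1\otimes\hat c^{-1}f(\hat c)|\equiv0$. The map on $\HH^1(\K\pi)$ obtained here is therefore exactly the one in \cite{Tan}.
\end{remark}

\end{document}
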